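# Smaller positive cubature formulas of fixed strength on high-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Theta(t,\theta,n)$ be the infimum of $\sum_i\nu_i^\theta$ over positive cubature formulas of strength $t$ on $S^{n-1}$, and put $k=\lfloor t/2\rfloor$. For fixed $t$, the quantity $\Theta^{1/(1-\theta)}$ was known to have order between $n^k$ and $n^{2k-1}$. We lower the upper exponent to $k+\lfloor k/2\rfloor$ for all $\theta\in[0,1)$, including the classical problem $\theta=0$ of minimizing the number of nodes. In the regime $\theta\to1$ that governs constrained Sobolev inequalities, we lower it to $4k/3$. For $t=6,7$ we reduce the number of nodes from $O(n^4)$ to $O(n^{7/2})$, and we show that the sharp exponent in the Sobolev regime is $3$.

## 1. Introduction

Let $n\ge2$, and let $\sigma$ be the uniform probability measure on $S^{n-1}$. A *cubature formula of strength $t$* is a discrete probability measure $\nu=\sum_i\nu_i\delta_{x_i}$ on $S^{n-1}$, with $\nu_i>0$, that agrees with $\sigma$ on polynomials of degree at most $t$. For $0\le\theta<1$ put
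$$\Theta(t,\theta,n)=\inf_\nu\sum_i\nu_i^\theta,\qquad N_\theta(t,n)=\Theta(t,\theta,n)^{1/(1-\theta)}.$$
Thus $N_0$ is the least possible number of nodes, and $N_\theta\le N_0$ by Hölder's inequality. Hang and Wang [HW] introduced $\Theta$ as the factor by which moment constraints improve the Sobolev constant. See [ZZ] for recent work on these inequalities.

Throughout, $k=\lfloor t/2\rfloor$. Unless stated otherwise, constants $C$ depend only on $k$. They never depend on $n$ or $\theta$.

### Previous results

For fixed strength, Putterman's main theorem [P, Theorem 1.2(2)] states that
$$c_k\,n^k\le N_\theta(t,n)\le Cn^{2k-1}.\tag{1}$$
The upper bound comes from a construction of Kuperberg [K1]. Dillon [D] later gave another construction with the same exponent.

To my knowledge, smaller exponents were known in only two cases:

- For $k=2$, there are formulas with $O(n^2)$ nodes [Kö, V, K1], which is sharp.
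- For $k=3$, there are formulas with $O(n^4)$ nodes [K2].

See [M] for a recent account of these cases. If negative weights are allowed, then $O(n^k)$ nodes suffice [D], but such formulas give no bound on $\Theta$.

### New results

**Theorem 1.** For $k\ge2$, $n\ge 2$ and $0\le\theta<1$,
$$N_\theta(t,n)\le N_0(t,n)\le Cn^{\,k+\lfloor k/2\rfloor}.$$

The proof also gives an isometric embedding of $\ell_2^n$ into $\ell_{2k}^N$ with $N\le Cn^{k+\lfloor k/2\rfloor}$. It further gives an equal-weight formula of strength $2k+1$ and of this size for Gaussian measure, with repeated nodes allowed.

**Theorem 2.** For $k\ge2$, $n\ge2$ and $0\le\theta<1$,
$$N_\theta(t,n)\le C\,n^{\frac{4k}{3}\cdot\frac{3-2\theta}{2-\theta}}\,(\log n)^2 .$$

This exponent is below $3k/2$ for $\theta>6/7$, and it tends to $4k/3$ as $\theta\to1$.

**Theorem 3.** For $t\in\{6,7\}$, $n\ge2$ and $0\le\theta<1$,
$$N_\theta(t,n)\le Cn^3\min\{n^{1/2},\ n^{2(1-\theta)}\log n\}.$$

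Together, these theorems improve the known upper bound by a power of $n$ for every $t\ge6$ and every $\theta\in[0,1)$. The table lists exponents of $n$, ignoring logarithms.

| $t$ | lower bound | previous upper bound | new, all $\theta$ | new, $1-\theta=O(1/\log n)$ |
|---|---|---|---|---|
| $6,7$ | $3$ | $4$ | $7/2$ | $3$ (sharp) |
| $8,9$ | $4$ | $7$ | $6$ | $16/3$ |
| $10,11$ | $5$ | $9$ | $7$ | $20/3$ |
| $2k,2k+1$, $k\ge4$ | $k$ | $2k-1$ | $k+\lfloor k/2\rfloor$ | $4k/3$ |

Apart from the entry marked sharp, I do not determine the optimal exponent.

The last column is the one relevant to Sobolev inequalities. Let $1<p<d$ and $p^*=dp/(d-p)$. Let $S_{d,p}$ be the Euclidean Sobolev constant, and set $\Theta_{t,p}(d)=\Theta(t,1-p/d,d+1)$. Hang and Wang proved that, for every $\varepsilon>0$,
$$\|u\|_{p^*}^p\le\Big(\frac{S_{d,p}^p}{\Theta_{t,p}(d)}+\varepsilon\Big)\|\nabla u\|_p^p+B(t,d,p,\varepsilon)\|u\|_p^p$$
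whenever $u\in W^{1,p}(S^d)$ and $|u|^{p^*}$ is orthogonal to all mean-zero polynomials of degree at most $t$.

**Corollary.** Fix $p>1$ and $t\ge4$. As $d\to\infty$,
$$k-o(1)\le\frac{d}{p\log d}\big(\Theta_{t,p}(d)-1\big)\le\frac{4k}{3}+o(1).$$
For $t=6,7$,
$$\Theta_{t,p}(d)=1+\frac{3p\log d+O_p(\log\log d)}{d}.$$

*Proof.* With $n=d+1$ and $1-\theta=p/d$, we have $n^{1-\theta}\to1$ and $\log\Theta=(p/d)\log N_\theta$. Apply the lower bound in (1) and Theorems 2 and 3. ∎

### Methods and credit

Thinning product formulas by orthogonal arrays is due to Victoir [V] and Kuperberg [K1]. Kuperberg reached $O(n^k)$ nodes for the cube by matching its one-dimensional moments with a weighted sum of independent signs. This cannot work for the Gaussian, because such sums have negative fourth cumulant.

For Theorem 1 we let each coefficient of the sum depend on one further random bit. This removes every moment obstruction, and the extra bits need only be $k$-wise independent. Treating moduli and phases separately is in the spirit of [Kö, K2].

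For Theorem 2 we show that a random projection of an orthogonal array from dimension $n^{4/3}$ has bounded $L^2$ discrepancy. We then use Maurey's averaging argument, and make the formula exact with a Tchakaloff-type correction of small mass.

For Theorem 3 we apply the BCH bases familiar from strength $5$ [Kö, K1] in blocks, arranged so that their fourth cumulants cancel.

## 2. Three general lemmas

It suffices to treat $t=2k+1$. For a finitely supported probability measure $\mu$, write $|\mu|_\theta=(\sum_i\mu_i^\theta)^{1/(1-\theta)}$. Merging atoms does not increase this quantity.

Let $\mathcal F$ be the space of homogeneous polynomials of degree $2k$ on $\mathbb R^n$. It has dimension at most $n^{2k}$ and is spanned by the powers $\langle\cdot,u\rangle^{2k}$. On the sphere it contains the constant $1=|x|^{2k}$. Call a probability measure on $S^{n-1}$ *exact* if it agrees with $\sigma$ on $\mathcal F$.

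For a finitely supported positive measure $\lambda$ on $\mathbb R^n$ that is not concentrated at $0$, let $\widehat\lambda$ be the image of $|x|^{2k}\lambda$ under $x\mapsto x/|x|$, normalized to have mass one.

**Lemma 4 (standard).**

(a) If $\mu$ is exact and finitely supported, then $N_\theta(2k+1,n)\le2|\mu|_\theta$.

(b) If $\int\langle x,u\rangle^{2k}d\lambda(x)=c|u|^{2k}$ for all $u$, with $c>0$, then $\widehat\lambda$ is exact.

*Proof.* (a) Average $\mu$ with its reflection through the origin. This multiplies $\sum\mu_i^\theta$ by at most $2^{1-\theta}$ and annihilates odd polynomials. Every even polynomial of degree at most $2k$ agrees on the sphere with an element of $\mathcal F$.

(b) The measures $\widehat\lambda$ and $\sigma$ are proportional on the powers $\langle\cdot,u\rangle^{2k}$, and hence on $\mathcal F$. Both have mass one. ∎

We use the dual BCH codes in the following form [K1, Lemma 2.1]. For a prime power $q$ and integers $r,\ell\ge1$, there are $r$-wise independent uniform $\mathbb F_q$-valued random variables $\xi_1,\dots,\xi_\ell$ on a uniform sample space of size at most
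$$q\,(q\ell)^{\alpha_q(r)},\qquad \alpha_q(r)=r-1-\Big\lfloor\frac{r-1}{q}\Big\rfloor.\tag{2}$$
Note that $\alpha_2(r)=\lfloor r/2\rfloor$ and $\alpha_{11}(3)=2$. A *sign* means a uniform $\pm1$-valued random variable.

**Lemma 5 (two-level thinning).** Let $\epsilon_1,\dots,\epsilon_\ell$ be signs and let $\xi_1,\dots,\xi_b$ be uniform on $\mathbb F_q$, all independent. We call the $\xi_i$ *switches*. Given maps $v_j:\mathbb F_q\to\mathbb R^n$ and $\pi:[\ell]\to[b]$, put
$$X=\sum_{j=1}^\ell\epsilon_j\,v_j(\xi_{\pi(j)}).$$
Then the uniform distribution on some list of at most $C_{k,q}\,\ell^k\,b^{\alpha_q(k)}$ points has the same moments as $X$ up to degree $2k+1$.

*Proof.* Using (2), replace the signs by a $(2k+1)$-wise independent family and the switches by a $k$-wise independent family. Keep the two families independent of each other.

For $r\le2k+1$, expand $\langle X,u\rangle^r$ into terms
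$$\prod_{i=1}^r\epsilon_{j_i}\ \prod_{i=1}^r\langle v_{j_i}(\xi_{\pi(j_i)}),u\rangle.$$
Under either distribution, such a term has mean zero unless every index $j$ occurs an even number of times. If every index does, the product of signs is $1$ and at most $k$ distinct indices occur. The term then depends on at most $k$ switches, so its mean is unchanged. ∎

The next lemma bounds the cost of adding many nodes of small total mass, uniformly as $\theta\to1$.

**Lemma 6.** Let $\mu=\mu'+\mu''$ be a probability measure, with $\mu',\mu''\ge0$. Suppose that $\mu'$ has at most $P$ atoms. Suppose that $\mu''$ has at most $PR$ atoms and mass at most $\eta$, where $R\ge1$ and $0<\eta\le\frac12$. With $s=1-\theta$ and $T=R/\eta$,
$$|\mu|_\theta\le2P\exp(\eta\,T^s\log T).$$

*Proof.* Let $x$ be the mass of $\mu''$. Hölder's inequality gives
$$\sum_i\mu_i^\theta\le P^s\big[(1-x)^\theta+x^\theta R^s\big].$$
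The bracket is nondecreasing on $[0,\frac12]$, so we may replace $x$ by $\eta$. Since $(1-\eta)^\theta\le2^s(1-\eta)$ and $\eta^\theta R^s=\eta T^s$,
$$\sum_i\mu_i^\theta\le(2P)^s\big(1+\eta(T^s-1)\big)\le(2P)^s\exp(s\eta T^s\log T).$$
The last step uses $T^s-1\le sT^s\log T$. ∎

## 3. Proof of Theorem 1

Let $a=(a_j)$ and $b=(b_j)$ be finite real lists, padded with zeros to equal length. Let $\delta,\epsilon_1,\epsilon_2,\dots$ be independent signs. The associated *switched sum* is
$$Z=\begin{cases}\sum_j a_j\epsilon_j&\text{if }\delta=1,\\ \sum_j b_j\epsilon_j&\text{if }\delta=-1.\end{cases}$$

**Proposition 7.** For every $k\ge2$, some finite sum $Y$ of independent switched sums has the moments of a standard Gaussian up to degree $2k+1$.

*Proof.* For a bounded symmetric random variable $Y$, define the power series $K_Y$ by $K_Y(z^2)=\log\mathbb Ee^{zY}$. It is additive over independent sums.

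Write $\log\cosh z=\sum_{r\ge1}c_rz^{2r}$. The product formula
$$\cosh z=\prod_{j\ge1}\Big(1+\frac{4z^2}{(2j-1)^2\pi^2}\Big)$$
shows that $(-1)^{r-1}c_r>0$. Put
$$F_a(w)=\sum_{r\ge1}c_r\Big(\sum_ja_j^{2r}\Big)w^r.$$
For the switched sum $Z$ above,
$$K_Z=\log\frac{e^{F_a}+e^{F_b}}2=\frac{F_a+F_b}{2}+\log\cosh\frac{F_a-F_b}{2}.\tag{3}$$

*Step 1: the first $k$ coefficients of $F_a-F_b$ can be prescribed.* Let $\mathcal A\subset\mathbb R^k$ be the set of vectors formed by the coefficients of $w,\dots,w^k$ in the series $F_a$. Concatenating lists shows that $\mathcal A$ is closed under addition.

The map $(x_1,\dots,x_k)\mapsto(c_r\sum_jx_j^r)_{r=1}^k$ has nonzero Jacobian at distinct positive $x_j$, by Vandermonde's formula. Hence $\mathcal A$ has nonempty interior. So $\mathcal A-\mathcal A$ is a subgroup of $\mathbb R^k$ with nonempty interior, and it equals $\mathbb R^k$.

Now let $\mathcal S\subset\mathbb R^{k-1}$ be the set of vectors $(v_2,\dots,v_k)$ formed by the coefficients of $w^2,\dots,w^k$ in $K_Y$, as $Y$ ranges over finite sums of independent switched sums. This set has three properties:

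- It is closed under addition.
- It is closed under $(v_r)\mapsto(\lambda^rv_r)$ for $\lambda>0$, by rescaling $Y$.
- It has nonempty interior, because taking $a=b$ shows that it contains the projection of $\mathcal A$.

*Step 2: every coordinate takes both signs on $\mathcal S$.* Fix $2\le r\le k$. Taking $Y$ to be a single sign gives $v_r=c_r$, which has sign $(-1)^{r-1}$.

For the other sign, put $j=\lfloor r/2\rfloor$. By Step 1, choose $a,b$ with
$$\tfrac12(F_a-F_b)=w^j-w^{j+1}+O(w^{k+1}).$$
Repeat both lists $L$ times, which multiplies $F_a$ and $F_b$ by $L$. We have $\log\cosh x=x^2/2+O(x^4)$ and $4j>r$. So, as $L\to\infty$, the coefficient of $w^r$ in (3) is $L^2/2+O(L)$ if $r=2j$, and $-L^2+O(L)$ if $r=2j+1$. For large $L$ it has sign $(-1)^r$.

*Step 3: $\mathcal S$ generates $\mathbb R^{k-1}$ as a convex cone.* Let $y\in\mathbb R^{k-1}$ be nonzero, and let $r$ be the largest index with $y_r\ne0$. By Step 2, choose $v\in\mathcal S$ with $y_rv_r>0$. Then $\sum_iy_i\lambda^iv_i>0$ for large $\lambda$. Thus $\mathcal S$ lies in no half-space $\{\langle y,\cdot\rangle\le0\}$. Every proper convex cone lies in such a half-space, which proves the claim.

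*Step 4: exact cancellation.* Choose an interior point $v\ne0$ of $\mathcal S$. By Step 3, write $-v=\sum_i\lambda_iv^{(i)}$ as a finite sum with $\lambda_i\ge0$ and $v^{(i)}\in\mathcal S$. The vectors
$$e_L=Lv+\sum_i\lfloor L\lambda_i\rfloor v^{(i)}$$
remain bounded as $L\to\infty$. So for a large integer $L$, the vector $v-e_L/L$ is a nonzero element of $\mathcal S$, and
$$L\,(v-e_L/L)+\sum_i\lfloor L\lambda_i\rfloor v^{(i)}=0.$$

Let $Y$ be the sum of independent copies of the corresponding random variables, taken with these integer multiplicities. At least one summand is nonconstant, so we can rescale $Y$ to have variance one. Then $K_Y(w)=w/2+O(w^{k+1})$, that is,
$$\mathbb Ee^{zY}=e^{z^2/2}+O(z^{2k+2}).\qquad∎$$

*Proof of Theorem 1.* Let $X\in\mathbb R^n$ have independent coordinates, each distributed as $Y$. Its moments up to degree $2k+1$ are those of a standard Gaussian vector. In particular,
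$$\mathbb E\langle X,u\rangle^{2k}=(2k-1)!!\,|u|^{2k}.$$

The vector $X$ has the form required in Lemma 5, with $q=2$ and $\ell,b\le Cn$, because each sign's coefficient depends on one switch. Hence a uniform distribution on at most $Cn^k\,n^{\lfloor k/2\rfloor}$ points has the same moments. This is the announced Gaussian formula, and the displayed identity gives the isometric embedding. Lemma 4 completes the proof. ∎

## 4. Proof of Theorem 2

Write $\|f\|_q$ for the $L^q(\sigma)$ norm. Let $G$ be a standard Gaussian vector in $\mathbb R^n$.

### 4.1. A small measure of bounded discrepancy

**Proposition 8.** There is a probability measure $\mu_0$ on $S^{n-1}$ with at most $Cn^{4k/3}$ atoms such that $|\int f\,d\mu_0|\le C\|f\|_2$ for all $f\in\mathcal F$.

*Proof.* In any dimension, define the symmetric Hermite tensors $H_j(x)$ by
$$e^{\langle x,u\rangle-|u|^2/2}=\sum_{j\ge0}\frac{\langle H_j(x),u^{\otimes j}\rangle}{j!}.$$
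Every polynomial $f$ of degree at most $2k$ on $\mathbb R^n$ has an expansion $f=\sum_{j\le2k}\langle A_j,H_j\rangle$ with symmetric tensors $A_j$. Moreover $\mathbb Ef(G)^2=\sum_jj!\,\|A_j\|_{HS}^2$. By Cauchy–Schwarz, any bounded random vector $X$ therefore satisfies
$$|\mathbb Ef(X)|^2\le\mathbb Ef(G)^2\,\sum_{j=0}^{2k}\|\mathbb EH_j(X)\|_{HS}^2.\tag{4}$$

Let $\ell=\lceil n^{4/3}\rceil$. By (2), choose a $2k$-wise independent sign vector $\epsilon\in\{\pm1\}^\ell$ taking at most $C\ell^k$ values. For $1\le j\le2k$ put $T_j=\mathbb EH_j(\epsilon)$.

The entry of $T_j$ at $I\in[\ell]^j$ is $\prod_i\mathbb E\,\mathrm{He}_{m_i}(\epsilon_i)$. Here $m_i$ is the multiplicity of $i$ in $I$, and $\mathrm{He}_m$ is the monic Hermite polynomial. The polynomials $x$, $x^2-1$ and $x^3-3x$ have mean zero at a sign. Therefore the entries of $T_j$ are bounded by $C$, and they vanish unless *every value occurring in $I$ occurs at least four times*. Call such tuples $I$ admissible.

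Let $W$ consist of the first $n$ rows of a Haar-random $\ell\times\ell$ orthogonal matrix, and put $\Pi=W^{\mathsf T}W$. Since $|W^{\mathsf T}u|=|u|$, the generating function gives $H_j(W\epsilon)=W^{\otimes j}H_j(\epsilon)$. Hence
$$\|\mathbb E_\epsilon H_j(W\epsilon)\|_{HS}^2=\langle T_j,\Pi^{\otimes j}T_j\rangle\le C\sum_{I,I'\text{ admissible}}\ \prod_{r=1}^j|\Pi_{i_ri'_r}|.\tag{5}$$

We need two moment bounds for $\Pi$. The entry $\Pi_{ii}$ has the $\mathrm{Beta}(n/2,(\ell-n)/2)$ distribution, so
$$\mathbb E\,\Pi_{ii}^{\,j}=\prod_{r=0}^{j-1}\frac{n+2r}{\ell+2r}\le C(n/\ell)^j.$$
The vector $(\Pi_{ii'})_{i'\ne i}$ has a rotation-invariant distribution in $\mathbb R^{\ell-1}$. Its squared length is $\Pi_{ii}-\Pi_{ii}^2\le\Pi_{ii}$. Thus, for $i'\ne i$,
$$\mathbb E\,\Pi_{ii'}^{2j}\le C\ell^{-j}\,\mathbb E\,\Pi_{ii}^{\,j}\le C(\sqrt n/\ell)^{2j}.$$

By Hölder's inequality, the expectation of a product in (5) is at most $C$ times a product of $2j$ weights, one for each position of $(I,I')$. The $r$th positions of $I$ and $I'$ each receive weight $(n/\ell)^{1/2}$ if $i_r=i_r'$. Otherwise each receives the smaller weight $(\sqrt n/\ell)^{1/2}$. All weights are at most one.

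Fix the pattern of equalities among the $2j$ indices. There are at most $C$ such patterns. Each distinct value can be chosen in at most $\ell$ ways. We multiply this factor $\ell$ by the weights of the positions occupied by that value. There are two cases.

- The value occurs in only one of $I$ and $I'$. Then it occupies at least four positions, all of the smaller weight. Its contribution is at most $\ell(\sqrt n/\ell)^2=n/\ell\le1$.
- The value occurs in both. Then it occupies at least eight positions. Its contribution is at most $\ell(n/\ell)^4=n^4/\ell^3\le1$.

So the expectation of (5) over $W$ is at most $C$. Fix $W$ such that the sum in (4) is at most $C$ for $X=W\epsilon$.

For $f\in\mathcal F$, polar coordinates give
$$\mathbb Ef(G)^2=\mathbb E|G|^{4k}\,\|f\|_2^2\le Cn^{2k}\|f\|_2^2.$$
Also $\mathbb E|X|^{2k}\ge(\mathbb E|X|^2)^k=n^k$. Let $\lambda$ be the law of $X$, and put $\mu_0=\widehat\lambda$. By (4),
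$$\Big|\int f\,d\mu_0\Big|=\frac{|\mathbb Ef(X)|}{\mathbb E|X|^{2k}}\le C\|f\|_2.\qquad∎$$

### 4.2. Completion to an exact measure

**Proposition 9.** For every $0<\eta\le\frac12$ there is an exact measure $(1-\eta)\mu_1+\eta\mu_2$, where $\mu_1$ and $\mu_2$ are probability measures with at most $Cn^{4k/3}\eta^{-2}$ and $n^{2k}$ atoms respectively.

*Proof.* We first note that
$$\|f\|_2\le9^k\|f\|_1\qquad(f\in\mathcal F).\tag{6}$$
Indeed, Gaussian hypercontractivity [J, Chapter 5] gives $\|f(G)\|_{L^4}\le3^k\|f(G)\|_{L^2}$ for polynomials of degree at most $2k$. Hölder's inequality then gives $\|f(G)\|_{L^2}\le9^k\|f(G)\|_{L^1}$. Finally, $\|f(G)\|_{L^q}=\||G|^{2k}\|_{L^q}\|f\|_q$, and the radial factor increases with $q$. This proves (6).

Let $h\in\mathcal F$ represent $\mu_0$, so that $\int f\,d\mu_0=\int fh\,d\sigma$ for $f\in\mathcal F$. Then $\|h\|_2\le C$ and $\int h\,d\sigma=1$. For independent Haar-random $U_1,\dots,U_L\in O(n)$, the functions $h\circ U_i^{-1}-1$ are independent and have mean zero. Therefore
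$$\mathbb E\Big\|\frac1L\sum_{i=1}^Lh\circ U_i^{-1}-1\Big\|_2^2=\frac{\|h-1\|_2^2}{L}.$$

It follows that some average $\mu_1$ of at most $C\eta^{-2}$ rotated copies of $\mu_0$ satisfies
$$\Big|\int f\,d\mu_1-\int f\,d\sigma\Big|\le9^{-k}\eta\,\|f\|_2\qquad(f\in\mathcal F).$$
By (6), $\int f\,d\mu_1\le(1+\eta)\int f\,d\sigma$ for every nonnegative $f\in\mathcal F$. So the functional
$$\Lambda(f)=\frac1\eta\Big(\int f\,d\sigma-(1-\eta)\int f\,d\mu_1\Big)$$
is nonnegative on such $f$, and $\Lambda(1)=1$.

We claim that $\Lambda$ lies in the compact convex hull of the evaluations at points of $S^{n-1}$. Otherwise, separation gives $f\in\mathcal F$ with $\Lambda(f)<\min_{S^{n-1}}f$, and $f-\min f$ contradicts the positivity of $\Lambda$.

This convex hull lies in an affine hyperplane of $\mathcal F^*$. By Carathéodory's theorem, $\Lambda$ is represented by a probability measure $\mu_2$ with at most $\dim\mathcal F\le n^{2k}$ atoms. ∎

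*Proof of Theorem 2.* Put
$$s=1-\theta,\qquad\rho=n^{2k/3},\qquad\eta=\frac{\rho^{-s/(1+s)}}{4\log n}<\frac12.$$
Let $\mu$ be the exact measure of Proposition 9. Its first part has at most $P=Cn^{4k/3}\eta^{-2}$ atoms, where we take $C\ge1$. Its second part has at most $PR$ atoms, where $R=\rho\eta^2$.

If $R\le1$, then $|\mu|_\theta\le2P$. Otherwise apply Lemma 6. Here $T=\rho\eta\le\rho^{1/(1+s)}$, so
$$\eta T^s\log T\le\frac{\log\rho}{4\log n}=\frac k6.$$
In both cases Lemma 4 gives
$$N_\theta(2k+1,n)\le CP\le Cn^{4k/3}\rho^{2s/(1+s)}(\log n)^2.$$
The exponent of $n$ is $\frac{4k}{3}\cdot\frac{1+2s}{1+s}=\frac{4k}3\cdot\frac{3-2\theta}{2-\theta}$. ∎

## 5. Proof of Theorem 3

In this section $k=3$. For sextic forms, write $f\preceq g$ if $g-f$ is a sum of sixth powers of real linear forms. By Carathéodory's theorem for cones, such a sum in $m$ variables needs at most $m^6$ terms.

For a bounded symmetric random vector $Y$ with identity covariance, let $\kappa_r^Y(u)$ be the $r$th cumulant of $\langle Y,u\rangle$. Then
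$$\begin{aligned}\mathbb E\langle Y,u\rangle^4&=3|u|^4+\kappa_4^Y(u),\\ \mathbb E\langle Y,u\rangle^6&=15|u|^6+15|u|^2\kappa_4^Y(u)+\kappa_6^Y(u).\end{aligned}\tag{7}$$

### 5.1. One block

**Lemma 10.** Let $m\ge2$ be a power of two. There are symmetric random vectors $Y_0,\dots,Y_m$ in $\mathbb R^m$, each with identity covariance, with the following properties.

1. Each of $Y_1,\dots,Y_m$ is a linear image of $20m$ independent signs.
2. $Y_0$ is a linear image of $11m$ independent signs, multiplied by $\mathbf 1_{\{\xi\ne0\}}$ for one independent uniform $\xi\in\mathbb F_{11}$.
3. $\sum_{j=0}^m\kappa_4^{Y_j}=0$, and $Q:=-\sum_{j=0}^m\kappa_6^{Y_j}\succeq0$.

*Proof.* Index the coordinates by $\mathbb F_m$, and put $p_r=\sum_xu_x^r$. A sign has fourth cumulant $-2$ and sixth cumulant $16$. So a vector $\epsilon$ of independent signs has moment forms
$$\begin{aligned}F_4&:=\mathbb E\langle\epsilon,u\rangle^4=3|u|^4-2p_4,\\ F_6&:=\mathbb E\langle\epsilon,u\rangle^6=15|u|^6-30|u|^2p_4+16p_6.\end{aligned}$$

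We first show that
$$F_6\preceq30|u|^6.\tag{8}$$
Let $Z$ have independent symmetric coordinates, with $Z_x^2=3$ with probability $1/6$, $Z_x^2=7$ with probability $1/14$, and $Z_x=0$ otherwise. The moments of orders $2,4,6$ are $1,5,29$. The fourth and sixth cumulants are therefore $2$ and $-16$. By (7), $\mathbb E\langle Z,u\rangle^6=30|u|^6-F_6$, which proves (8).

For $\alpha,\beta,\gamma\in\mathbb F_m$, define
$$w_{\alpha\beta\gamma}=m^{-1/2}\Big((-1)^{\operatorname{Tr}(\alpha x+\beta x^3+\gamma x^5)}\Big)_{x\in\mathbb F_m},$$
where $\operatorname{Tr}$ is the trace to $\mathbb F_2$. For each fixed $\beta$, the vectors $w_{\alpha\beta0}$ form an orthonormal basis. We have the classical identities
$$\sum_{\alpha,\beta}\langle w_{\alpha\beta0},u\rangle^4=F_4,\qquad\sum_{\alpha,\beta,\gamma}\langle w_{\alpha\beta\gamma},u\rangle^6=F_6.\tag{9}$$

To check them, take $r=2$ or $r=3$. By character orthogonality, the left side is the sum of $u_{x_1}\cdots u_{x_{2r}}$ over tuples with $\sum_ix_i^j=0$ for all odd $j<2r$. Squaring extends these equations to all $1\le j<2r$. The equation for $j=0$ holds because $2r$ is even. By Vandermonde's formula, the tuples in question are exactly those in which every value occurs an even number of times. This proves (9).

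Let $Y_1,\dots,Y_m$ be the vectors
$$\sum_\alpha R_\alpha w_{\alpha\beta0}\qquad(\beta\in\mathbb F_m),$$
where the $R_\alpha$ are independent and each is $20^{-1/2}$ times a sum of $20$ independent signs. The fourth and sixth cumulants of $R_\alpha$ are $-1/10$ and $1/25$. By (9),
$$\sum_{j=1}^m\kappa_4^{Y_j}=-\frac{F_4}{10},\qquad\sum_{j=1}^m\kappa_6^{Y_j}=\frac1{25}\sum_{\alpha,\beta}\langle w_{\alpha\beta0},u\rangle^6\preceq\frac{F_6}{25}.$$

Let $Y_0=10^{-1/2}\,\mathbf 1_{\{\xi\ne0\}}\,(S_x)_x$, where the $S_x$ are independent sums of $11$ signs. Since $\Pr(\xi\ne0)=10/11$, its covariance is the identity. Direct calculation gives
$$\begin{aligned}\mathbb E\langle Y_0,u\rangle^4&=\tfrac{33}{10}|u|^4-\tfrac15p_4,\\ \mathbb E\langle Y_0,u\rangle^6&=\tfrac{363}{20}|u|^6-\tfrac{33}{10}|u|^2p_4+\tfrac4{25}p_6.\end{aligned}$$
By (7),
$$\kappa_4^{Y_0}=\frac{F_4}{10},\qquad\kappa_6^{Y_0}=\frac{F_6}{100}-\frac32|u|^6.$$

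Thus the fourth cumulants cancel. By (8),
$$\sum_{j=0}^m\kappa_6^{Y_j}\preceq\frac{F_6-30|u|^6}{20}\preceq0.\qquad∎$$

### 5.2. Assembling the blocks

Take $b$ with $bm\ge n$, and write $u\in\mathbb R^{bm}$ as $(u^{(1)},\dots,u^{(b)})$ with $u^{(i)}\in\mathbb R^m$. Choose any shifts $\tau_1,\dots,\tau_b\in\mathbb Z/(m+1)$.

For $l\in\mathbb Z/(m+1)$, let $X_l\in\mathbb R^{bm}$ have independent blocks, the $i$th distributed as $Y_{l+\tau_i}$. Cumulants add over independent blocks. As $l$ varies, each block runs through all of $Y_0,\dots,Y_m$. So (7) and Lemma 10 give
$$\sum_{l=0}^m\mathbb E\langle X_l,u\rangle^6+\sum_{i=1}^bQ(u^{(i)})=15(m+1)|u|^6.\tag{10}$$

Thin each $X_l$ by Lemma 5 with $q=11$. If $X_l$ has $b_l$ blocks of type $Y_0$, it has $b_l$ switches, and the thinned vector takes at most
$$C(bm)^3\max(1,b_l)^2$$
values. Write each $Q(u^{(i)})$ as a sum of at most $m^6$ sixth powers.

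Finally, project all points to $\mathbb R^n$, which amounts to restricting (10) to $u\in\mathbb R^n$. We obtain a finitely supported positive measure $\lambda$ on $\mathbb R^n$ with
$$\int\langle x,u\rangle^6\,d\lambda(x)=15(m+1)|u|^6.\tag{11}$$
By Lemma 4, $\widehat\lambda$ is exact. The two bounds in Theorem 3 come from two choices of the parameters.

**The bound $Cn^{7/2}$.** Choose a power of two $m$ with $\sqrt n\le m<2\sqrt n$. Take $b=m$ and choose the shifts to be distinct. Then every $b_l\le1$, so the number of atoms is at most
$$C(m+1)m^6+m\cdot m^6\le Cn^{7/2}.$$

**The bound $Cn^{3+2s}\log n$, where $s=1-\theta$.** Choose a power of two $m$ with
$$30\,n^{2s}\log n\le m<60\,n^{2s}\log n.$$
If $m>\sqrt n$, the first bound already suffices. So assume $m\le\sqrt n$.

Take $b=\lceil n/m\rceil$, so that $bm\le2n$, and take all shifts to be zero. Then $X_1,\dots,X_m$ have no switches. Let $\mu'$ be their contribution to $\widehat\lambda$, and let $\mu''$ be the rest.

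For a suitable constant $C$, the measure $\mu'$ has at most $P=Cmn^3$ atoms. The measure $\mu''$ has
$$O(n^3b^2+bm^6)=O(n^5/m^2)$$
atoms. After enlarging $C$, this is at most $PR$ with $R=n^2/m^3\ge1$.

It remains to bound the mass of $\mu''$. By (11), $\lambda$ agrees on sextic forms with $m+1$ times Gaussian measure. Hence
$$\int|x|^6d\lambda=(m+1)\,n(n+2)(n+4).$$
Each thinned and projected $X_l$ has identity covariance, so it contributes at least $n^3$ to this integral. The mass of $\mu''$ is therefore at most
$$1-\frac m{m+1}\cdot\frac n{n+2}\cdot\frac n{n+4}\le\frac1m+\frac6n\le\frac7m=:\eta<\frac12.$$

In Lemma 6 we have $T=R/\eta\le n^2$, so
$$\eta T^s\log T\le\frac{14\,n^{2s}\log n}{m}<1.$$
Lemmas 4 and 6 now give $N_\theta(7,n)\le Cmn^3\le Cn^{3+2s}\log n$. This proves Theorem 3. ∎
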